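\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tfg}[1]{\llbracket #1 \rrbracket}
\newcommand{\Af}{\mathsf{A}}
\newcommand{\Sf}{\mathsf{S}}
\newcommand{\Df}{\mathsf{D}}
\newcommand{\Ff}{\mathsf{F}}
\newcommand{\XL}{X_{\geq 7}}
\newcommand{\YL}{Y_{\geq 7}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\RO}{RO}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
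\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title[Full Groups as Complete Invariants]{Topological Full Groups as Complete Invariants of Ample Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an ample groupoid whose orbits all have at least seven points is determined by its topological full group, and also by the commutator subgroup, as an abstract group. The groupoid need not be effective, minimal, Hausdorff or second countable, and the number seven is optimal. For effective groupoids with $\sigma$-compact unit space, three points per orbit suffice for the full group. This removes the non-wandering hypothesis from the isomorphism theorem of Nyland and Ortega. Under their original hypotheses we prove that the commutator subgroup is a complete invariant too, which they had left open. We apply the results to graph groupoids and graph algebras.
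\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}
Giordano, Putnam and Skau~\cite{GPS} proved that a Cantor minimal system can be recovered, up to flip conjugacy, from its topological full group. Medynets~\cite{Med} treated more general group actions on the Cantor set. Matui~\cite{Mat} then showed that a minimal effective Hausdorff \'etale groupoid $\GG$ over the Cantor set is determined by its topological full group $\tfg{\GG}$, and by the commutator subgroup $\Df(\tfg{\GG})$. The same is true for Nekrashevych's alternating group $\Af(\GG)$, and for minimal groupoids of germs which are not Hausdorff; see~\cite{Nek} and~\cite{MB}. These results belong to the reconstruction theory of Rubin~\cite{Rub} and Fremlin~\cite{Fre}. They have been extended to certain homomorphisms by Matte Bon~\cite{MB} and, recently, by Gundelach~\cite{Gun}.

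Nyland and Ortega~\cite{NO} allowed locally compact unit spaces and weakened minimality. They call $\GG$ \emph{non-wandering} if each non-empty clopen set of units contains two points from a common orbit. Their Theorem~7.10 says that $\tfg{\GG}$ is a complete invariant for effective, Hausdorff, non-wandering ample groupoids over locally compact Cantor spaces whose orbits have at least three points. In~\cite[Remark~7.11]{NO} they leave open whether this holds for the commutator subgroup. Their results were applied to ultragraphs in~\cite{CGW}.

All of these theorems concern groups which act faithfully on the unit space and have elements of arbitrarily small support. If $\GG$ is not effective, the group of full bisections need not act faithfully, and its action can miss the isotropy completely. In this case we know only of results about particular families. The closest is due to Brothier~\cite{Bro}, who studied the groups $C(\{0,1\}^{\N},K)\rtimes V$, where $K$ is a discrete group and $V$ is Thompson's group, together with twisted versions. He showed that their isomorphisms are spatial up to a homomorphism into the centre, and that they remember $K$. The study of the groups $K\wr\Sym(n)$, which are the full groups of transitive groupoids with $n$ units, goes back to Ore~\cite{Ore}. For comparison, the $C^*$-algebraic reconstruction theorem of~\cite{CRST} does allow non-effective groupoids, under the assumption that the interior of the isotropy is abelian and torsion-free.

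\subsection*{Our results}
Throughout, $\tfg{\GG}$ is the group of compactly supported full bisections (Definition~\ref{def:tfg}). For effective groupoids this is the group of homeomorphisms considered in~\cite{NO}. The only hypothesis in our main theorem is a lower bound on the size of the orbits.

\begin{introtheorem}[cf.\ Theorem~\ref{thm:main}]\label{A}
Let $\GG$ and $\HH$ be ample groupoids in which every orbit has at least seven points. The following are equivalent:
\begin{enumerate}
\item $\GG\cong\HH$ as topological groupoids.
\item $\tfg{\GG}\cong\tfg{\HH}$ as abstract groups.
\item $\Df(\tfg{\GG})\cong\Df(\tfg{\HH})$ as abstract groups.
\item $\Af(\GG)\cong\Af(\HH)$ as abstract groups.
\end{enumerate}
Moreover, each isomorphism in \textup{(2)--(4)} is induced by a unique isomorphism of the groupoids, up to a homomorphism into the centre of $\tfg{\HH}$.
\end{introtheorem}

Thus the isotropy groups are arbitrary, the unit spaces may have isolated points and wandering open sets, and no Hausdorff or countability condition is placed on the groupoids. The equivalence fails with six in place of seven (Example~\ref{ex:six}). After stabilization even the orbit condition disappears (Corollary~\ref{cor:stable}).

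For effective groupoids we can go down to three points. The next theorem is that of Nyland and Ortega, without the assumptions that the groupoids be non-wandering and Hausdorff and that the unit spaces be perfect.

\begin{introtheorem}[cf.\ Theorem~\ref{thm:eff}]\label{B}
Let $\GG$ and $\HH$ be effective ample groupoids with $\sigma$-compact unit spaces, in which every orbit has at least three points. Then $\GG\cong\HH$ if and only if $\tfg{\GG}\cong\tfg{\HH}$.
\end{introtheorem}

Here neither effectiveness nor $\sigma$-compactness can be omitted, three cannot be replaced by two, and the full group cannot be replaced by its commutator subgroup (Section~\ref{sec:ex}). In the original setting of~\cite{NO}, however, the commutator subgroup does suffice.

\begin{introtheorem}[cf.\ Theorem~\ref{thm:comm}]\label{C}
Let $\GG$ and $\HH$ be effective, Hausdorff, non-wandering ample groupoids with $\sigma$-compact unit spaces, in which every orbit has at least three points. Then $\GG\cong\HH$ if and only if $\Df(\tfg{\GG})\cong\Df(\tfg{\HH})$.
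\end{introtheorem}

The group isomorphisms in Theorem~\ref{C} need not be spatial (Example~\ref{ex:nonspatial}), so this theorem cannot be obtained from a spatial realization result alone.

We outline the proof of Theorem~\ref{A}. We first characterize, in purely group theoretic terms, the subgroups $\Af(\GG|_U)$ for open invariant sets $U$. This identifies the kernel of the action on each orbit closure. On an orbit closure there is a dichotomy: either Fremlin's theorem applies, or there is a dense orbit of isolated points and a classical theorem on alternating groups applies. In both cases we recover the point stabilizers, and with them the unit space. Finally we recover the arrows between distinct units from $3$-cycles. The isotropy is then determined by the commutative triangles formed by these arrows.

\subsection*{Pr\'ecis}
Section~\ref{sec:prelim} fixes notation and states the two external results that we rely on. Sections~\ref{sec:tfg} and~\ref{sec:normal} treat the full group and its normal subgroups. The unit space is reconstructed in Section~\ref{sec:spatial}, and Theorems~\ref{A}, \ref{B} and~\ref{C} are proved in Section~\ref{sec:iso}. Section~\ref{sec:ex} contains the counterexamples, and Section~\ref{sec:graph} the application to graphs.

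\section{Preliminaries}\label{sec:prelim}

We write $[g,h]=ghg^{-1}h^{-1}$. If a group $\Gamma$ acts on a set, $\Gamma_x$ is the stabilizer of $x$, and $\Mov(g)$ is the set of points moved by $g$. For $N\leq\Gamma$ we put $\Mov(N)=\bigcup_{g\in N}\Mov(g)$.

\subsection{Topological notions}
A space is \emph{Boolean} if it is Hausdorff and its compact open sets form a basis. The regular open subsets of a space $X$ form a complete Boolean algebra $\RO(X)$. If $U\subseteq X$ is open and dense, intersecting with $U$ is an isomorphism $\RO(X)\to\RO(U)$. A group of automorphisms of a Boolean algebra has \emph{many involutions} if for each $b\neq0$ it contains an element of order two which fixes everything disjoint from $b$.

\begin{theorem}[{\cite[Theorem~384D]{Fre}}]\label{thm:fremlin}
Let $\Gamma$ and $\Lambda$ be groups of automorphisms of complete Boolean algebras $\mathfrak A$ and $\mathfrak B$, both having many involutions. Then every isomorphism $\Gamma\to\Lambda$ is conjugation by a Boolean isomorphism $\mathfrak A\to\mathfrak B$.
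\end{theorem}

\subsection{Permutation groups}
For a set $O$, let $\Alt(O)\leq\Sym(O)$ be the group of finitely supported even permutations. If $|O|\geq5$ it is simple and has trivial centralizer in $\Sym(O)$.

\begin{theorem}[{see \cite[Theorem~8.2A]{DM}}]\label{thm:alt}
If $|O|,|O'|\geq7$, every isomorphism $\Alt(O)\to\Alt(O')$ is induced by a bijection $O\to O'$.
\end{theorem}

We also use that all automorphisms of $\Sym(n)$ are inner for $n\neq6$, and that $\Sym(6)$ has exactly one non-trivial outer automorphism class. An outer automorphism interchanges transpositions with products of three disjoint transpositions, and $3$-cycles with products of two disjoint $3$-cycles. We fix such an automorphism $\kappa$ with $\kappa((1\,2))=(1\,2)(3\,4)(5\,6)$.

\subsection{\'Etale groupoids}
An \emph{ample groupoid} is an \'etale groupoid $\GG$ whose unit space $X$ is Boolean. We do not assume that $\GG$ itself is Hausdorff. The source and range maps are $s$ and $r$. A \emph{bisection} is an open set on which both are injective; the compact bisections form a basis. The orbit of $x\in X$ is $\Orb(x)=r(s^{-1}(x))$, and a subset of $X$ is \emph{invariant} if it is a union of orbits. The groupoid is \emph{effective} if the interior of $\{\gamma\mid s(\gamma)=r(\gamma)\}$ is $X$. The set
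\[\XL=\{x\in X\mid |\Orb(x)|\geq7\}\]
is open and invariant. We write $\RR_n$ and $\RR$ for the full equivalence relations on $\{1,\dots,n\}$ and on $\N$, with the discrete topology.

\section{The topological full group}\label{sec:tfg}

In this section and the next, $\GG$ is an ample groupoid with unit space $X$ in which every orbit has at least three points. The definitions make sense without the last assumption.

\begin{definition}[cf.\ \cite{Nek,MB}]\label{def:tfg}
The \emph{topological full group} $\tfg{\GG}$ is the group of bisections $g$ with $s(g)=r(g)=X$ which contain all units outside some compact set. For $x\in X$ let $g_x$ be the arrow in $g$ with source $x$. Put $gx=r(g_x)$ and $\supp(g)=\{x\mid g_x\neq x\}$.
\end{definition}

We have $(gh)_x=g_{hx}h_x$. The set $\supp(g)$ is compact and contains the open set $\Mov(g)$, and elements with disjoint supports commute. If $\GG$ is Hausdorff then $\supp(g)$ is open. If $\GG$ is effective, then $g_x=h_x$ if and only if $g$ and $h$ act in the same way near $x$. In that case the action on $X$ is faithful and $\supp(g)=\overline{\Mov(g)}$.

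Following Nekrashevych~\cite{Nek}, a \emph{multisection of degree $n$} is a tuple $M=(B_1,\dots,B_n)$ of compact bisections with a common source $V$, the \emph{base}, and pairwise disjoint \emph{ranges} $V_i=r(B_i)$. It defines a homomorphism $\Sym(n)\to\tfg{\GG}$,
\[M(\sigma)=\bigcup_i B_{\sigma(i)}B_i^{-1}\ \cup\ \Big(X\setminus\bigcup_iV_i\Big),\]
which is injective if $V\neq\emptyset$. If $\sigma$ is a transposition or a $3$-cycle, we call $M(\sigma)$ a \emph{transposition} or a \emph{$3$-cycle} of $\GG$. These generate subgroups $\Sf(\GG)$ and $\Af(\GG)$, respectively. A subgroup $\Gamma$ is \emph{intermediate} if $\Af(\GG)\leq\Gamma\leq\tfg{\GG}$. Both $\Sf(\GG)$ and $\Df(\tfg{\GG})$ are intermediate.

For open $U\subseteq X$, let $\Ff(U)$ be the group of elements supported in $U$, and let $\Af(U)$ be the group generated by the $3$-cycles supported in $U$. Then $g\Af(U)g^{-1}=\Af(gU)$ for $g\in\tfg{\GG}$.

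Two facts will be used repeatedly. First, arrows with a common source and distinct ranges lie in a multisection, whose ranges can be taken arbitrarily small. In the same way, after restricting a multisection to a neighbourhood of a point $v$ of its base, we can extend it through finitely many further points of $\Orb(v)$. Second, if the base is partitioned into compact open sets $V'$, then $M(\sigma)$ is the product of the commuting restrictions $M|_{V'}(\sigma)$. So to prove that $M(\sigma)$ lies in a given subgroup, it suffices to do so for all $M|_{V'}(\sigma)$ with $V'$ inside a small neighbourhood of an arbitrary point of the base. We call this \emph{localizing}.

The first fact shows that every permutation of a finite subset $E$ of an orbit is induced by an element of $\Sf(\GG)$ supported in a prescribed neighbourhood of $E$. For even permutations the element lies in $\Af(\GG)$. In particular, an intermediate subgroup has the same orbits as $\GG$.

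\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item For each $\gamma\in\GG$ with source $x$ there is $a\in\Af(\GG)$ with $a_x=\gamma$. If $r(\gamma)=x$ and $x'\in\Orb(x)\setminus\{x\}$, we can also arrange that $a_{x'}=x'$.
\item If $U$ is open and invariant, then $[\Ff(U),\Af(\GG)]\leq\Af(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $r(\gamma)\neq x$, take a $3$-cycle. Otherwise choose arrows $\alpha,\beta$ with source $x$ such that $x$, $r(\alpha)=x'$ and $r(\beta)$ are distinct. Let $c$ and $d$ be the images of $(1\,2\,3)$ under multisections through $(x,\alpha,\beta)$ and $(\gamma^{-1},\alpha,\beta)$. Then $c_x=\alpha$, $d_x=\alpha\gamma$ and $c_{x'}=d_{x'}=\beta\alpha^{-1}$. So $a=c^{-1}d$ works.

(2) Let $g\in\Ff(U)$ and let $c$ be a $3$-cycle, given by $(B_1,B_2,B_3)$ with base $V$. The points $v\in V$ for which some $r(B_iv)$ lies in $\supp(g)$ form a compact subset of $V\cap U$. Enclose it in a compact open subset of $V\cap U$. This gives $c=c'c''$ with $c'\in\Af(U)$ and $\supp(c'')\cap\supp(g)=\emptyset$. So $g$ and $c$ commute modulo the normal subgroup $\Af(U)$.
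\end{proof}

By~(1), an effective $\GG$ is the groupoid of germs of the action of any intermediate subgroup; compare~\cite[Section~4]{NO}.

\begin{definition}
An intermediate subgroup $\Gamma$ is \emph{rich} if it contains $\Sf(\GG)$, or if every orbit has at least four points. We put $\Gamma^0_x=\{g\in\Gamma\mid g_x=x\}$.
\end{definition}

\begin{lemma}\label{lem:rich}
Let $\Gamma$ be rich.
\begin{enumerate}
\item The sets $\Mov(g)$, $g\in\Gamma$, form a subbasis for $X$. In particular, distinct points have distinct stabilizers.
\item If $x\neq x'$, then $\Gamma^0_x$ and $\Gamma^0_{x'}$ generate $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that all orbits have at least four points. For a multisection $M$ of degree $4$, the range $V_1$ is the intersection of the sets $\Mov(M(\sigma))$ over the $3$-cycles $\sigma$ moving $1$. This proves~(1).

Let $N=\langle\Gamma_x^0,\Gamma^0_{x'}\rangle$. After localizing, any $3$-cycle comes from a multisection $M$ of degree $4$ in which no range contains both $x$ and $x'$. There are then indices $i\neq j$ whose stabilizers in $\Alt(4)$ are mapped by $M$ into $\Gamma^0_x$ and $\Gamma^0_{x'}$. These stabilizers generate $\Alt(4)$, so $\Af(\GG)\leq N$. Lemma~\ref{lem:basic}(1) gives $\Gamma=\Af(\GG)\Gamma_x^0$, and hence $N=\Gamma$.

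If $\Sf(\GG)\leq\Gamma$, argue in the same way with transpositions and $\Sym(3)$.
\end{proof}

\section{Normal subgroups}\label{sec:normal}

The next lemma uses the commutator argument familiar from simplicity proofs, as in~\cite[Theorem~4.1]{Nek}. We arrange it so that it needs only six points and no faithfulness.

\begin{lemma}\label{lem:normal}
Let $U\subseteq X$ be an open set such that every orbit meeting $U$ does so in at least six points. Suppose that $N\leq\tfg{\GG}$ is normalized by $\Af(U)$, leaves $U$ invariant, and satisfies $U\subseteq\Mov(N)$. Then $\Af(U)\leq N$.
\end{lemma}
\begin{proof}
Let $M$ be a multisection of degree $3$ with ranges in $U$, let $v$ be a point of its base, and put $O=\Orb(v)\cap U$. Choose $p\in O$ and $g\in N$ with $gp\neq p$. Choose $z\in O\setminus\{g^{-1}p,g^{-2}p\}$ and a three-element set $E\subseteq O\setminus\{g^{-1}p\}$ containing $p$, $z$ and $gz$. Then $p\notin gE$ and $gz\in E\cap gE$, so $|E\cup gE|\leq5$. Hence there is a three-element set $E'\subseteq O\setminus gE$ which contains $p$ and a point outside $E$.

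Near $v$, extend $M$ to a multisection $M'$ of some degree $n\geq5$, with ranges in $U$, which passes through all points of $E\cup E'$. Let $\sigma,\tau\in\Alt(n)$ be $3$-cycles on the indices corresponding to $E$ and $E'$. They do not commute, as $E$ and $E'$ are neither equal nor disjoint. Put $a=M'|_{V'}(\sigma)$ and $b=M'|_{V'}(\tau)$. Since $gE\cap E'=\emptyset$, the elements $gag^{-1}$ and $b$ have disjoint supports whenever $V'$ lies in a small enough neighbourhood of $v$. Now $N$ is normal in $N\Af(U)$ and $gag^{-1}\equiv a$ modulo $N$, so $[a,b]\in N$. As $\Alt(n)$ is simple, $N$ contains $M'|_{V'}(\Alt(n))$. Localizing, we conclude that $N$ contains the $3$-cycles of $M$.
\end{proof}

The lemma does not describe all normal subgroups, since some act trivially on $X$. For example, $K^7$ is normal in $K\wr\Sym(7)$, and it is perfect if $K$ is. The second condition below excludes subgroups of this kind.

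\begin{definition}
A normal subgroup $P$ of a group $\Gamma$ is \emph{solid} in $\Gamma$ if
\begin{enumerate}
\item[(S1)] $P$ is generated by a (possibly empty) family of subgroups isomorphic to $\Alt(7)$;
\item[(S2)] whenever $N$ is normal in $P$ and $N\cdot gNg^{-1}=P$ for some $g\in\Gamma$, we have $N=P$.
\end{enumerate}
\end{definition}

Solid subgroups are perfect by (S1).

\begin{proposition}\label{prop:solid}
Let $\Gamma\leq\tfg{\GG}$ be intermediate.
\begin{enumerate}
\item If $U\subseteq\XL$ is open and invariant, then $\Af(U)$ is solid in $\Gamma$ and $\Mov(\Af(U))=U$.
\item If $P$ is solid in $\Gamma$, then $U=\Mov(P)$ is an open invariant subset of $\XL$, and $\Af(U)\leq P\leq\Ff(U)$.
\item The solid subgroups of $\Af(\GG)$ are exactly the groups in \textup{(1)}.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The group $\Af(U)$ is transitive on each orbit in $U$. We get (S1) by localizing and extending multisections to degree $7$. Let $N$ and $g$ be as in (S2). The set $\Mov(N)\subseteq U$ is invariant under $\Af(U)$, so it is a union of orbits. Therefore $\Mov(gNg^{-1})=\Mov(N)$, and so $\Mov(N)=\Mov(\Af(U))=U$. Lemma~\ref{lem:normal} gives $N=\Af(U)$.

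(2) The set $U$ is open, and invariant because $P$ is normal. Every action of $\Alt(7)$ on fewer than seven points is trivial, so $U\subseteq\XL$. Lemma~\ref{lem:normal} gives $\Af(U)\leq P$.

Let $x\notin U$, and choose $x'\in\Orb(x)\setminus\{x\}$. Since $P$ fixes both points, $\rho(p)=p_x$ and $\rho'(p)=p_{x'}$ define homomorphisms from $P$ to the isotropy groups. Their kernels $N$ and $N'$ are conjugate by any element of $\Gamma$ taking $x$ to $x'$. Given $p,q\in P$, Lemma~\ref{lem:basic}(1) provides $a\in\Af(\GG)$ with $a_x=q_x$ and $a_{x'}=x'$. Then $[p,a]\in N'$ and $\rho([p,a])=\rho([p,q])$. As $P$ is perfect, $\rho(N')=\rho(P)$, that is, $NN'=P$. By (S2) we have $N=P$. So no element of $P$ has $x$ in its support.

(3) If $P$ is solid in $\Af(\GG)$ and $U=\Mov(P)$, then by (2) and Lemma~\ref{lem:basic}(2),
\[\Af(U)\leq P=[P,P]\leq[\Ff(U),\Af(\GG)]\leq\Af(U).\qedhere\]
\end{proof}

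\section{Spatial realization theorems}\label{sec:spatial}

In this section and the next, $\GG$ and $\HH$ are ample groupoids with unit spaces $X$ and $Y$, in which every orbit has at least three points. We are given an isomorphism $\Phi\colon\Gamma\to\Lambda$ between intermediate subgroups of $\tfg{\GG}$ and $\tfg{\HH}$. In proofs we use $\Phi$ to identify $\Lambda$ with $\Gamma$, which then acts on both $X$ and $Y$. Thus $g_x\in\GG$ for $x\in X$ and $g_y\in\HH$ for $y\in Y$. The groups $\Af(U)$ and $\Ff(U)$ refer to $\GG$ or $\HH$ according to where $U$ lies, and we write $\Mov_X$, $\supp_Y$, and so on.

Points $x\in X$ and $y\in Y$ are \emph{matched} if $\Gamma_x=\Gamma_y$. Suppose that $\Gamma$ and $\Lambda$ are rich. Then by Lemma~\ref{lem:rich}(1), matching is an equivariant homeomorphism from an invariant subset of $X$ onto an invariant subset of $Y$.

\subsection{From regular open sets to points}
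As in Rubin's work~\cite{Rub}, we approach points through ultrafilters. Lemma~\ref{lem:rich}(2) takes the place of his local density assumption.

\begin{lemma}\label{lem:points}
Suppose that $\Gamma$ and $\Lambda$ are rich. Let $W\subseteq X$ and $Z\subseteq Y$ be closed invariant sets for which there is an equivariant isomorphism $\RO(W)\cong\RO(Z)$. Then every point of $Z$ is matched with a point of $W$, and conversely.
\end{lemma}
\begin{proof}
Let $y\in Z$. Choose an ultrafilter of $\RO(Z)$ containing all clopen neighbourhoods of $y$, and let $\omega$ be the corresponding ultrafilter of $\RO(W)$. The two ultrafilters have the same stabilizer $\Gamma_\omega$, and $\Gamma_\omega\leq\Gamma_y$ because $Z$ is Hausdorff. An element which fixes some member of $\omega$ pointwise belongs to $\Gamma_\omega$.

If $\omega$ contained no compact open set, it would contain the complement of each. Since supports are compact, all of $\Gamma$ would then fix $y$, which is false. So by compactness $\omega$ contains all clopen neighbourhoods of some $x\in W$, and $\Gamma_x^0\leq\Gamma_\omega\leq\Gamma_y$. For $h\in\Gamma_y$ we also get $\Gamma^0_{hx}=h\Gamma_x^0h^{-1}\leq\Gamma_y$. Since $\Gamma_y\neq\Gamma$, Lemma~\ref{lem:rich}(2) forces $hx=x$. Thus $\Gamma_y\leq\Gamma_x$. The same pair of ultrafilters gives $\Gamma_x\leq\Gamma_y$ when the roles of $x$ and $y$ are exchanged. The converse statement follows by symmetry.
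\end{proof}

\subsection{Reconstructing the unit space}

\begin{theorem}\label{thm:spatial}
Suppose that all orbits of $\GG$ and $\HH$ have at least seven points, and that $\Gamma=\Af(\GG)$ and $\Lambda=\Af(\HH)$. Then matching is an equivariant homeomorphism $X\to Y$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:solid} there is an order isomorphism $U\mapsto U'$ between the open invariant subsets of $X$ and of $Y$, determined by $\Af(U)=\Af(U')$. If $N$ is normal in $\Gamma$, then by Lemma~\ref{lem:normal} the set $\Mov_X(N)$ is the largest open invariant $U$ with $\Af(U)\leq N$. Hence $\Mov_X(N)'=\Mov_Y(N)$. It follows that the actions on $X\setminus U$ and on $Y\setminus U'$ have the same kernel.

Fix $y\in Y$. Let $Z=\overline{\Orb(y)}$, and let $W\subseteq X$ be the corresponding closed invariant set. One quotient $\overline\Gamma$ of $\Gamma$ acts faithfully on both. The set $Z$ is not a union of two proper closed invariant subsets, so neither is $W$. Therefore any finitely many non-empty open invariant subsets of $W$ have a common point, and likewise for $Z$. We distinguish two cases for $W$.

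\emph{(a) $W$ has no isolated points.} A non-empty open set $B\subseteq W$ then contains seven disjoint non-empty open sets. Their saturations intersect, so $B$ contains seven points of one orbit. A multisection through these points gives a copy of $\Alt(7)$ in $\overline\Gamma$ fixing $W\setminus B$ pointwise. So $\overline\Gamma$ has many involutions on $\RO(W)$. Moreover, for each $g\in\overline\Gamma\setminus\{1\}$ some commutator $[g,h]$ has order $7$: take $B$ with $gB\cap B=\emptyset$, and $h$ of order $7$ fixing $W\setminus B$.

\emph{(b) $W$ has an isolated point.} Its orbit $O$ is open and discrete, and it is dense because $W\setminus\overline O$ is open, invariant and disjoint from $O$. So $\RO(W)$ is the power set of $O$, and $\Alt(O)\leq\overline\Gamma\leq\Sym(O)$. The group $\Alt(O)$ is the unique minimal normal subgroup of $\overline\Gamma$. If $g$ is a $3$-cycle of the set $O$, then each $[g,h]$ moves at most six points of $O$, and so does not have order $7$.

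The same dichotomy holds for $Z$, and the statements about commutators show that $W$ and $Z$ fall in the same case. In case~(a), Theorem~\ref{thm:fremlin} gives an equivariant isomorphism $\RO(W)\cong\RO(Z)$. In case~(b), let $O'\subseteq Z$ be the dense discrete orbit. Then $\Alt(O)=\Alt(O')$ inside $\overline\Gamma$, and Theorem~\ref{thm:alt} gives a bijection $O\to O'$ which is equivariant for this subgroup. It is equivariant for $\overline\Gamma$, since $\Alt(O')$ is normal and has trivial centralizer in $\Sym(O')$. So again $\RO(W)\cong\RO(Z)$ equivariantly.

By Lemma~\ref{lem:points}, $y$ is matched. By symmetry so is every point of $X$.
\end{proof}

\section{Isomorphism theorems for ample groupoids}\label{sec:iso}

An isomorphism $\theta\colon\GG\to\HH$ of topological groupoids gives a group isomorphism $g\mapsto\theta(g)$ of the full groups. We say that $\Phi$ is \emph{induced} by $\theta$ if it is a restriction of this map. If $\GG$ and $\HH$ are effective, they are the groupoids of germs of the two actions. In that case $\Phi$ is induced by a groupoid isomorphism as soon as there is an equivariant homeomorphism $X\to Y$. In general more work is needed.

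\subsection{Reconstructing the arrows}

\begin{proposition}\label{prop:arrows}
If all orbits of $\GG$ and $\HH$ have at least seven points, then every isomorphism $\Af(\GG)\to\Af(\HH)$ is induced by a unique isomorphism $\theta\colon\GG\to\HH$.
\end{proposition}
\begin{proof}
Let $\phi\colon X\to Y$ be the homeomorphism from Theorem~\ref{thm:spatial}. Any $\theta$ as in the statement is equivariant on units, so it extends $\phi$, and it satisfies
\begin{equation}\label{eq:theta}
\theta(g_x)=g_{\phi(x)}\qquad(g\in\Gamma,\ x\in X).
\end{equation}
Uniqueness follows from Lemma~\ref{lem:basic}(1). We construct $\theta$ in four steps.

\emph{Step 1: supports.} Let $x\in X$. The group $N=\Af(Y\setminus\{\phi(x)\})$ is normalized by $\Gamma_{\phi(x)}=\Gamma_x$, and $\Mov_X(N)=X\setminus\{x\}$. Every orbit meets $X\setminus\{x\}$ in at least six points, so Lemma~\ref{lem:normal} gives $\Af(X\setminus\{x\})\leq N$. In particular,
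\begin{equation}\label{eq:unit}
a_{\phi(x)}=\phi(x)\qquad\text{for all }a\in\Af(X\setminus\{x\}).
\end{equation}

\emph{Step 2: arrows between distinct units.} Let $s(\gamma)=x\neq r(\gamma)$. Choose a $3$-cycle $c$ of $\GG$ with $c_x=\gamma$, and put $\theta(\gamma)=c_{\phi(x)}$. This is an arrow from $\phi(x)$ to $\phi(r(\gamma))$. By~\eqref{eq:unit} it depends only on the coset $c\,\Af(X\setminus\{x\})$.

Let $d$ be another choice. Restricting $c$ or $d$ to a smaller base, with $x$ still in the support, does not change the coset. If $c^2x\neq d^2x$, we may therefore assume that $c=M((1\,2\,3))$ and $d=M((1\,2\,4))$, where $M$ is a multisection through $(x,\gamma,(c^2)_x,(d^2)_x)$. Then $d^{-1}c$ is the image of an even permutation fixing $1$, so it lies in $\Af(X\setminus\{x\})$. If $c^2x=d^2x$, compare both with a third choice $e$ for which $e^2x\neq c^2x$. Hence $\theta(\gamma)$ is well defined.

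Suppose that $\alpha\beta$ is defined and that $x=s(\beta)$, $r(\beta)$ and $r(\alpha)$ are distinct. There is a $3$-cycle $c$ with $c_x=\beta$ and $c_{cx}=\alpha$. Then $c^2$ is a $3$-cycle with $(c^2)_x=\alpha\beta$, and so
\begin{equation}\label{eq:triangle}
\theta(\alpha\beta)=\theta(\alpha)\theta(\beta).
\end{equation}

\emph{Step 3: isotropy.} If $s(\gamma)=r(\gamma)=x$, put $\theta(\gamma)=\theta(\alpha)^{-1}\theta(\alpha\gamma)$, where $s(\alpha)=x\neq r(\alpha)$. Let $\beta$ be another choice of $\alpha$. If $r(\beta)\neq r(\alpha)$, then~\eqref{eq:triangle} gives
\[\theta(\beta)=\theta(\beta\alpha^{-1})\theta(\alpha),\qquad\theta(\beta\gamma)=\theta(\beta\alpha^{-1})\theta(\alpha\gamma),\]
so both choices give the same value. If $r(\beta)=r(\alpha)$, compare both with a third choice.

Now $\theta(\alpha\gamma)=\theta(\alpha)\theta(\gamma)$ holds for every arrow $\gamma$, provided that $s(\alpha)=r(\gamma)$ and $r(\alpha)\notin\{s(\gamma),r(\gamma)\}$. Given composable $\gamma$ and $\delta$, choose $\alpha$ with source $r(\gamma)$ and range outside $\{r(\gamma),s(\gamma),s(\delta)\}$. Then
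\[\theta(\alpha)\theta(\gamma\delta)=\theta(\alpha\gamma\delta)=\theta(\alpha\gamma)\theta(\delta)=\theta(\alpha)\theta(\gamma)\theta(\delta).\]
So $\theta$ is a groupoid homomorphism extending $\phi$.

\emph{Step 4: conclusion.} Equation~\eqref{eq:theta} holds when $g$ is a $3$-cycle of $\GG$: by Step~2 if $x\in\supp_X(g)$, and by~\eqref{eq:unit} otherwise. It then holds for all $g\in\Gamma$, because $(gh)_x=g_{hx}h_x$. By symmetry there is a homomorphism $\HH\to\GG$ sending $g_{\phi(x)}$ to $g_x$, and by Lemma~\ref{lem:basic}(1) it is inverse to $\theta$. Finally, \eqref{eq:theta} shows that $\theta$ maps each open set $g\subseteq\GG$ homeomorphically onto the open set $\Phi(g)\subseteq\HH$. These sets cover $\GG$, so $\theta$ is a homeomorphism.
\end{proof}

\subsection{The general isomorphism theorem}
We next locate the alternating group inside an intermediate subgroup. For later use we still allow orbits with only three points.

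\begin{theorem}\label{thm:long}
Any isomorphism $\Phi\colon\Gamma\to\Lambda$ of intermediate subgroups maps $\Af(\XL)$ onto $\Af(\YL)$. This restriction is induced by a unique isomorphism $\GG|_{\XL}\to\HH|_{\YL}$, and the resulting homeomorphism $\XL\to\YL$ is $\Gamma$-equivariant.
\end{theorem}
\begin{proof}
The groups $P=\Af(\XL)$ and $Q=\Af(\YL)$ are solid in $\Gamma$. Put $U=\Mov_X(Q)$ and $V=\Mov_Y(P)$. By Proposition~\ref{prop:solid} we have $U\subseteq\XL$ and $\Af(U)\leq Q\leq\Ff(U)$. The group $\Af(U)$ is perfect and lies in $P\cap Q$, so Lemma~\ref{lem:basic}(2) gives
\[\Af(U)\leq[P,Q]\leq[\Af(\GG),\Ff(U)]\leq\Af(U).\]
By symmetry $V\subseteq\YL$, $P\leq\Ff(V)$ and $\Af(V)=[P,Q]=\Af(U)$. Theorem~\ref{thm:spatial}, applied to $\GG|_U$ and $\HH|_V$, gives a homeomorphism $\phi\colon U\to V$ which pairs the points having the same stabilizer in $[P,Q]$. Since $[P,Q]$ is normal in $\Gamma$, the map $\phi$ is $\Gamma$-equivariant.

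We claim that the invariant set $Z=\YL\setminus V$ is open. Given $y\in Z$, choose $b\in Q$ moving $y$. The set $K=\phi(\supp_X(b))$ is a compact subset of $V$, and it contains $\Mov_Y(b)\cap V$. So $\Mov_Y(b)\setminus K$ is an open neighbourhood of $y$ contained in $Z$.

The group $\Af(Z)$ is therefore solid in $\Gamma$, and it commutes with $P\leq\Ff(V)$. Put $U_0=\Mov_X(\Af(Z))$. By Proposition~\ref{prop:solid}(2), the perfect group $\Af(U_0)$ lies in the abelian group $P\cap\Af(Z)$. Hence $U_0=\emptyset$. The same proposition gives $\Af(Z)\leq\Ff(\emptyset)=1$, so $Z=\emptyset$.

Thus $V=\YL$, and by symmetry $U=\XL$. So $P=Q$, and Proposition~\ref{prop:arrows} completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\GG$ and $\HH$ be ample groupoids in which every orbit has at least seven points, and let $\Phi\colon\Gamma\to\Lambda$ be an isomorphism between intermediate subgroups of their full groups. Then there are a unique isomorphism $\theta\colon\GG\to\HH$ and a unique homomorphism $\zeta$ from $\Gamma$ to the centre of $\tfg{\HH}$ such that
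\[\Phi(g)=\theta(g)\zeta(g)\qquad(g\in\Gamma).\]
The homomorphism $\zeta$ is trivial if $\Gamma$ is perfect or $\HH$ is effective.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:long} there is a unique $\theta$ which agrees with $\Phi$ on $\Af(\GG)$. As $\Af(\GG)$ is normal in $\Gamma$, each element $\zeta(g)=\theta(g)^{-1}\Phi(g)$ centralizes $\Af(\HH)$.

Let $z\in\tfg{\HH}$ centralize $\Af(\HH)$. Then $z$ preserves $\Mov(a)$ for all $a\in\Af(\HH)$, so it fixes $Y$ pointwise by Lemma~\ref{lem:rich}(1). By Lemma~\ref{lem:basic}(1) we get $z_{r(\gamma)}\gamma=\gamma z_{s(\gamma)}$ for all $\gamma\in\HH$. So $z$ is central in $\tfg{\HH}$, and it is trivial if $\HH$ is effective.

Hence $\zeta$ takes central values, and is therefore a homomorphism. Any homomorphism to the centre vanishes on perfect subgroups. Applied to $\Af(\GG)$ this gives uniqueness, and applied to $\Gamma$ it gives the remaining assertion.
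\end{proof}

Theorem~\ref{A} follows, since a groupoid isomorphism induces isomorphisms of all three groups. All orbits of $\GG\times\RR$ are infinite, so we also obtain the following.

\begin{corollary}\label{cor:stable}
For arbitrary ample groupoids $\GG$ and $\HH$, we have $\tfg{\GG\times\RR}\cong\tfg{\HH\times\RR}$ if and only if $\GG\times\RR\cong\HH\times\RR$.
\end{corollary}

For Hausdorff ample groupoids with $\sigma$-compact unit spaces, the latter condition is the same as groupoid equivalence~\cite[Theorem~3.2]{CRS}.

\subsection{Effective groupoids}
We turn to Theorem~\ref{B}. What remains to be understood are open sets made up of short orbits, where the outer automorphism of $\Sym(6)$ can intervene.

\begin{theorem}\label{thm:eff}
Let $\GG$ and $\HH$ be effective ample groupoids in which every orbit has at least three points, and let $\Phi\colon\tfg{\GG}\to\tfg{\HH}$ be an isomorphism.
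\begin{enumerate}
\item If the union of the six-point orbits in $X$ has empty interior, then $\Phi$ is induced by an isomorphism $\GG\to\HH$.
\item If $X$ is $\sigma$-compact, then $\GG\cong\HH$.
\end{enumerate}
\end{theorem}
\begin{proof}
Here $\Gamma=\tfg{\GG}=\tfg{\HH}$ is rich on both sides. For each orbit $O$, its image in $\Sym(O)$ is dense for the topology of pointwise convergence. Also, if $O_1\neq O_2$ are finite orbits in the same unit space, some element of $\Gamma$ acts trivially on $O_1$ but not on $O_2$.

\emph{Step 1: direct factors.} A clopen invariant set $C\subseteq X$ gives a decomposition $\Gamma=\Ff(C)\times\Ff(X\setminus C)$. Conversely, let $\Gamma=N_1\times N_2$ and let $O\subseteq X$ be an orbit. The closed normal subgroups of $\Sym(O)$ form a chain, and $\Sym(O)$ has trivial centre. So one of $N_1,N_2$ has dense image in $\Sym(O)$, and the other acts trivially on $O$. The open invariant sets $C_i=\Mov_X(N_i)$ therefore partition $X$. Effectiveness gives $N_i\leq\Ff(C_i)$, and hence $N_i=\Ff(C_i)$. The same applies to $Y$. So there is an isomorphism $C\mapsto C'$ between the Boolean algebras of clopen invariant subsets of $X$ and $Y$, with $\Ff(C)=\Ff(C')$.

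\emph{Step 2: blocks.} For $3\leq n\leq6$, an \emph{$n$-block} is a compact open invariant set in which every orbit has $n$ points. Suppose that $|\Orb(x)|=n$ and that all orbits near $x$ have at most $n$ points. Then the ranges of a small multisection through $\Orb(x)$ form an $n$-block. Choosing $x$ with the longest orbit in a given open set, we see that $\XL$ and the blocks together have dense union. By compactness, every $n$-block $C$ is the union of the ranges of one multisection of degree $n$. Its base $V$ can be identified with the orbit space of $C$. Effectiveness gives $\GG|_C\cong V\times\RR_n$, so $\Ff(C)$ is the group of continuous maps $V\to\Sym(n)$.

We claim that $C'$ is an $n$-block with orbit space $V$. The clopen invariant subsets of $C'$ correspond to the clopen subsets of $V$. This defines a continuous map $p\colon C'\to V$ with dense image, constant on orbits. Let $y\in C'$, and let $O\subseteq C$ be the orbit given by $p(y)$. An element which acts trivially on $O$ lies in $\Ff(C_0)$ for a clopen invariant set $C_0$ disjoint from $O$, and $y\notin C_0'$. So the action on $\Orb(y)$ factors through $\Sym(O)\cong\Sym(n)$. This has three consequences.
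\begin{itemize}
\item $\Sym(n)$ maps onto $\Sym(\Orb(y))$. So $|\Orb(y)|=n$, or $n=4$ and $|\Orb(y)|=3$.
\item No fibre of $p$ contains two orbits, as the normal subgroups of $\Sym(n)$ form a chain.
\item The closed set $C'$ is covered by the supports of the finitely many constant maps $V\to\Sym(n)$. So $C'$ is compact and $p$ is onto.
\end{itemize}
Suppose that $n=4$ and $|\Orb(y)|=3$. Let $c$ be a $3$-cycle of $\HH$ whose support contains $\Orb(y)$. By compactness, $p^{-1}(V_0)\subseteq\supp_Y(c)$ for some clopen neighbourhood $V_0$ of $p(y)$. As $c$ has no fixed points in its support, all orbits in $p^{-1}(V_0)$ have three points. But then the map equal to $(1\,2)(3\,4)$ on $V_0$ and to $1$ elsewhere acts trivially on $Y$, which contradicts effectiveness. This proves the claim. In particular,
\begin{equation}\label{eq:block}
\GG|_C\cong V\times\RR_n\cong\HH|_{C'}.
\end{equation}

\emph{Step 3: twisted orbits.} Call six-point orbits $O\subseteq X$ and $O'\subseteq Y$ \emph{twisted partners} if $\Gamma$ acts on them with the same kernel, and the resulting isomorphism $\Sym(O)\to\Sym(O')$ is not induced by a bijection. Let $T_X\subseteq X$ and $T_Y\subseteq Y$ be the unions of the orbits that have a twisted partner. Distinct finite orbits have distinct kernels, so no point of $T_X$ or $T_Y$ is matched.

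By Step~2, each orbit in an $n$-block $C$ is either matched with, or a twisted partner of, the corresponding orbit $O'\subseteq C'$. The second alternative occurs exactly when $n=6$ and the constant map $(1\,2)$ moves all points of $O'$. This is a clopen condition on $O'$.

We show that $T_X$ is closed. Let $\omega$ be an ultrafilter on the set $T_X$ converging to $x\in X$. For $t\in T_X$, enumerate $\Orb(t)$ as $t=t_1,\dots,t_6$, and let $\pi_t\colon\Gamma\to\Sym(6)$ describe the action. Enumerate the partner as $t'_1,\dots,t'_6$ in such a way that the action on it is $\kappa\pi_t$. Put
\[\pi(g)=\lim_\omega\pi_t(g),\qquad\pi'=\kappa\pi,\qquad\lambda(i)=\lim_\omega t_i,\qquad\lambda'(i)=\lim_\omega t_i',\]
where the last two limits are taken in $X\cup\{\infty\}$ and $Y\cup\{\infty\}$. Then $\pi$ is a homomorphism and $\lambda(\pi(g)i)=g\lambda(i)$. Moreover, $\pi(g)i=i$ whenever $\lambda(i)\notin\supp_X(g)$. So an index $i$ is fixed by $\pi(\Gamma)$ if $\lambda(i)=\infty$, and otherwise its orbit has at least three elements. The same statements hold for $\pi'$ and $\lambda'$.

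Suppose that $\lambda$ takes a value $z\in X$ twice. Then $\Orb(z)$ has three points, and the fibres over them partition $\{1,\dots,6\}$ into three pairs. Let $\Sigma\cong\Sym(3)$ come from a multisection through $\Orb(z)$. A transposition in $\Sigma$ swaps two of the pairs and fixes the third pointwise, so $\pi$ embeds $\Sigma$ in $\Alt(6)$. The group $\pi(\Gamma)$ preserves the partition, so it centralizes a product of three disjoint transpositions. Hence $\pi'(\Gamma)$ centralizes a transposition. As $\pi'(\Gamma)$ has no orbit of length two, it fixes two indices. So $\pi'$ embeds $\Sigma$ in $\Alt(4)$, which is impossible. Thus $\lambda$, and by the same argument $\lambda'$, takes no value other than $\infty$ twice.

Since $\lambda(1)=x$, the image of $\lambda$ contains $\Orb(x)$. Now let $\Sigma\cong\Sym(3)$ come from a multisection through three points of $\Orb(x)$, whose ranges contain no other value of $\lambda$. The non-trivial elements of $\pi(\Sigma)$ are transpositions and $3$-cycles. So $\pi'(\Sigma)$ acts freely on the six indices, and hence transitively. It follows that $\lambda'$ is a bijection onto an orbit $O'$. Then $\pi'$ is surjective, so $\pi$ is surjective, and $\lambda$ is a bijection onto $\Orb(x)$. Hence $\Orb(x)$ and $O'$ are twisted partners, and $x\in T_X$. By symmetry $T_Y$ is closed as well.

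\emph{Step 4: conclusion.} Let $X_0$ consist of $\XL$ and all matched points lying in blocks, and define $Y_0$ in the same way. These sets are open and invariant. By Theorem~\ref{thm:long} and Step~2, matching is an equivariant homeomorphism $X_0\to Y_0$. So $\RO(\overline{X_0})\cong\RO(\overline{Y_0})$ equivariantly, and by Lemma~\ref{lem:points} matching is a homeomorphism $\overline{X_0}\to\overline{Y_0}$. Since $X_0\cup T_X$ is dense and $T_X$ is closed, $X$ is the disjoint union of $\overline{X_0}$ and $T_X$. So $T_X$ is clopen, and the same holds for $T_Y$. Passing to germs, we get
\[\GG|_{X\setminus T_X}\cong\HH|_{Y\setminus T_Y}.\]
The sets $T_X$ and $T_Y$ are unions of $6$-blocks, and these correspond under $C\mapsto C'$. In case~(1) both sets are therefore empty, and we are done. In case~(2), $T_X$ is a disjoint union of countably many blocks $C_i$. Then $T_Y$ is the disjoint union of the $C_i'$, and~\eqref{eq:block} gives $\GG|_{T_X}\cong\HH|_{T_Y}$.
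\end{proof}

\subsection{Commutator subgroups}
If $\GG$ is non-wandering, then $\XL$ is dense. Indeed, each non-empty open set $U$ contains the source and range of a non-empty bisection $B$ with $s(B)\cap r(B)=\emptyset$. If $s(B)$ contains $k$ points of one orbit, then $U$ contains $2k$ such points, and we can use induction. So Theorem~\ref{C} is a special case of part~(2) below.

\begin{theorem}\label{thm:comm}
Let $\GG$ and $\HH$ be effective ample groupoids in which every orbit has at least three points, and suppose that $\XL$ and $\YL$ are dense. Let $\Phi\colon\Gamma\to\Lambda$ be an isomorphism between intermediate subgroups.
\begin{enumerate}
\item If $\Gamma$ and $\Lambda$ are rich, then $\Phi$ is induced by an isomorphism $\GG\to\HH$.
\item If $\GG$ and $\HH$ are Hausdorff and $X$ is $\sigma$-compact, then $\GG\cong\HH$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:long} gives an equivariant homeomorphism $\XL\to\YL$, and hence an equivariant isomorphism $\RO(X)\cong\RO(Y)$. So~(1) follows from Lemma~\ref{lem:points}.

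For~(2), let $R\subseteq X\times Y$ be the closure of the graph of this homeomorphism. It is $\Gamma$-invariant. By a \emph{support} we mean the support of an element $g$ of $\Gamma$. It is compact open and equal to the closure of $\Mov(g)$, so
\begin{equation}\label{eq:supp}
x\in\supp_X(g)\iff y\in\supp_Y(g)\qquad\text{for all }(x,y)\in R,\ g\in\Gamma.
\end{equation}
The supports cover $X$ and $Y$. Therefore both projections of $R$ are proper, and as they have dense image they are surjective.

Let $L_X$ be the set of $x\in X$ such that every support containing $x$ contains $\Orb(x)$. It is invariant. It is also closed, being the complement of the union of the sets $\supp_X(g)\setminus h\supp_X(g)$ with $g,h\in\Gamma$. Given $x\neq x'$, there is a support containing $x$ but not $x'$ in each of the following situations:
\begin{itemize}
\item $x'\notin\Orb(x)$ or $|\Orb(x)|\geq4$, by using a $3$-cycle;
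\item $x'\in\Orb(x)$ and the isotropy at $x$ is non-trivial, by Lemma~\ref{lem:basic}(1);
\item $x'\in\Orb(x)$, the isotropy is trivial, and $\Gamma$ induces all of $\Sym(\Orb(x))$.
\end{itemize}
In the remaining situation $x$ and $x'$ lie in a three-point orbit with trivial isotropy on which $\Gamma$ acts as $\Alt(3)$, and such an orbit is contained in $L_X$. So $L_X$ is the union of the orbits of this kind, and two distinct points lie in the same supports exactly when they belong to one orbit in $L_X$. Define $L_Y\subseteq Y$ likewise. By~\eqref{eq:supp} and the invariance of $R$, for $(x,y)\in R$ we have $x\in L_X$ if and only if $y\in L_Y$. It follows that $R$ pairs the orbits in $L_X$ bijectively with those in $L_Y$, and that it restricts to an equivariant bijection $\phi\colon X\setminus L_X\to Y\setminus L_Y$. The map $\phi$ is a homeomorphism because the projections are proper.

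We next choose $3$-cycles $c_i$ of $\GG$ whose supports $D_i$ are disjoint, form a locally finite family, and cover $L_X$. Let $\emptyset=K_0\subseteq K_1\subseteq\cdots$ be compact open sets exhausting $X$. Suppose that finitely many $D_i$, with union $D$, have been chosen and cover $L_X\cap K_m$. The set $D\cap L_X$ is invariant, so the orbits of the points of $(L_X\cap K_{m+1})\setminus D$ avoid $D\cup K_m$. Cover this compact set by the supports of finitely many $3$-cycles supported outside $D\cup K_m$. Make these supports disjoint, one at a time, by deleting the $\langle c_i\rangle$-orbits that meet an earlier support. No point of $L_X$ is lost, since each support meets $L_X$ in an invariant set. This completes the recursion.

By~\eqref{eq:supp}, the sets $D_i'=\supp_Y(c_i)$ are disjoint, form a locally finite family, and cover $L_Y$. The element $c_i$ moves every point of $D_i'$: outside $L_Y$ this follows by applying $\phi$, and on $L_Y$ it holds because the isotropy is trivial. So the orbits in $L_X\cap D_i$ and in $L_Y\cap D_i'$ are $\langle c_i\rangle$-orbits. Hence $R$ induces a bijection $D_i/\langle c_i\rangle\to D_i'/\langle c_i\rangle$. Its graph is compact, so it is a homeomorphism. A free action of a finite group on a compact Boolean space has a clopen fundamental domain. We can therefore lift this map to a homeomorphism $\psi_i\colon D_i\to D_i'$ commuting with $c_i$.

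Define a homeomorphism $\psi\colon X\to Y$ to be $\psi_i$ on $D_i$ and $\phi$ on the clopen set $X\setminus\bigcup_iD_i$. Then $\psi(L_X)=L_Y$. Near each point outside $L_X$, the map $\psi$ has the form $\phi\circ h$ with $h\in\Gamma$. So conjugation by $\psi$ takes the germs of $\Gamma$ over $X\setminus L_X$ onto the germs of $\Gamma$ over $Y\setminus L_Y$. Over $L_X$ and $L_Y$ every arrow is a germ of a power of some $c_i$, and $\psi$ commutes with the $c_i$. Thus $\psi$ gives an isomorphism of the groupoids of germs, which are $\GG$ and $\HH$.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:ex}

Our first example shows that seven is optimal in Theorem~\ref{A}, and that $\sigma$-compactness is needed in Theorem~\ref{B}.

\begin{example}\label{ex:six}
Give $I=\{0,1\}^{\N}$ the discrete topology, and let $I^+$ and $\N^+$ be the one-point compactifications. The Boolean space $Q=(I^+\times\N^+)\setminus\{(\infty,\infty)\}$ is the union of the open sets $U_1=I\times\N^+$ and $U_2=I^+\times\N$. For an involution $\sigma\in\Sym(6)$, let $X_\sigma\to Q$ be the six-sheeted covering obtained by gluing the trivial coverings of $U_1$ and $U_2$, using $\sigma^{d_n}$ over $(d,n)\in I\times\N$. Then $\GG_\sigma=X_\sigma\times_QX_\sigma$ is a principal Hausdorff ample groupoid, and all its orbits have six points.

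The group $\tfg{\GG_\sigma}$ consists of the pairs of continuous maps $f_j\colon U_j\to\Sym(6)$ which are trivial outside a compact subset of $Q$ and satisfy $f_2(d,n)=\sigma^{d_n}f_1(d,n)\sigma^{-d_n}$ on $I\times\N$. Take $\sigma=(1\,2)$ and $\tau=\kappa(\sigma)$. Composition with $\kappa$ is an isomorphism $\tfg{\GG_\sigma}\cong\tfg{\GG_\tau}$.

The covering $X_\sigma$ has a continuous section, since $\sigma$ has a fixed point. Suppose that $X_\tau$ has one. It is given by continuous maps $s_j\colon U_j\to\{1,\dots,6\}$ with $s_2(d,n)=\tau^{d_n}s_1(d,n)$. For all $d$ outside a countable set, $s_2(d,n)=s_2(\infty,n)$ for every $n$. For such $d$ and all large $n$ we get
\[s_2(\infty,n)=\tau^{d_n}s_1(d,\infty).\]
As $\tau$ has no fixed point, $s_1(d,\infty)$ determines $d_n$ for all large $n$. This leaves only countably many possibilities for $d$, a contradiction. So the unit space of $\GG_\sigma$ has an open subset meeting each orbit exactly once, while that of $\GG_\tau$ does not. Hence $\GG_\sigma\not\cong\GG_\tau$.
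\end{example}

\begin{example}\label{ex:noneff}
Effectiveness is needed in Theorem~\ref{B}. Let $\GG$ be the disjoint union of countably infinitely many copies of $\Z/2\times\RR_3$, and let $\HH=\GG\sqcup\RR_4$. Since $\Z/2\wr\Sym(3)\cong\Z/2\times\Sym(4)$, both full groups are isomorphic to $\bigoplus_{\N}(\Z/2\times\Sym(4))$. Only $\HH$ has an orbit with four points.
\end{example}

\begin{example}
Let $V$ be an infinite, compact, second countable Boolean space. The groups $\tfg{V\times\RR_2}=C(V,\Z/2)$ and $\Df(\tfg{V\times\RR_3})=C(V,\Z/3)$ are countably infinite vector spaces over finite fields, so they do not depend on $V$. Hence Theorem~\ref{B} fails for two-point orbits, and it fails for commutator subgroups.
\end{example}

\begin{example}
The homomorphism $\zeta$ in Theorem~\ref{thm:main} can be non-trivial. Let $z$ be the central involution of $\tfg{\Z/2\times\RR_7}=\Z/2\wr\Sym(7)$. Multiplying by $z$ those elements which permute the units oddly is a non-trivial automorphism, and it restricts to the identity on the alternating group.
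\end{example}

\begin{example}\label{ex:nonspatial}
Let $\mathcal K$ be a minimal effective Hausdorff ample groupoid over the non-compact locally compact Cantor space. Form $\mathcal K^+$ by compactifying the unit space with one point having trivial isotropy. Then $\GG=\mathcal K^+\times\RR_3$ satisfies the hypotheses of Theorem~\ref{C}, and $\tfg{\GG}=F\rtimes\Sym(3)$ with $F=\tfg{\mathcal K\times\RR_3}$. Writing $\Delta=\Df(\tfg{\GG})$ and $c=(1\,2\,3)$, we have $\Delta=(\Delta\cap F)\langle c\rangle$.

Split the unit space of $\mathcal K$ into two non-compact clopen sets. Let $u$ be the homeomorphism of $\XL$ which equals $c$ over the first set and the identity over the second. It commutes with $c$, and on each element of $F$ conjugation by $u$ agrees with conjugation by some element of $F$. So $u$ defines an automorphism of $\Delta$. Points of $\XL$ are determined by their stabilizers in $\Delta$, so a homeomorphism of $X$ implementing this automorphism would extend $u$. But $u$ has no continuous extension to $X$.
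\end{example}

\begin{remark}
For second countable groupoids which are not effective, we do not know the least bound on the orbits for which $\tfg{\GG}$ determines $\GG$. By Example~\ref{ex:noneff} and Theorem~\ref{A} it lies between four and seven.
\end{remark}

\section{Isomorphism theorems for graph groupoids}\label{sec:graph}

We use the terminology of~\cite[Sections~8 and~10]{NO}. The groupoid $\GG_E$ of a directed graph $E$ is ample and Hausdorff, and its orbits are the tail equivalence classes of boundary paths. It is second countable if $E$ is countable, and effective exactly when $E$ satisfies Condition~(L), that is, when every cycle has an exit. Condition~(T) says that for each vertex there are two distinct paths starting there with a common range. By~\cite[Proposition~10.7]{NO}, Conditions (L) and (T) together make $\GG_E$ non-wandering, and all orbits have at least three points exactly when $E$ has no degenerate vertices. Theorems~\ref{A}, \ref{B} and~\ref{C} now give the following.

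\begin{corollary}\label{cor:graph}
Let $E$ and $F$ be graphs, and consider the statements
\begin{enumerate}
\item $\GG_E\cong\GG_F$ as topological groupoids;
\item $\tfg{\GG_E}\cong\tfg{\GG_F}$ as abstract groups;
\item $\Df(\tfg{\GG_E})\cong\Df(\tfg{\GG_F})$ as abstract groups.
\end{enumerate}
If all tail equivalence classes in both graphs have at least seven elements, then \textup{(1)}, \textup{(2)} and \textup{(3)} are equivalent. If both graphs are countable, satisfy Condition~\textup{(L)} and have no degenerate vertices, then \textup{(1)} and \textup{(2)} are equivalent. If they also satisfy Condition~\textup{(T)}, then \textup{(3)} is equivalent to these.
\end{corollary}

The first assertion allows sinks and cycles without exits, and it contains Theorem~C of~\cite{NO}, where all orbits are infinite. The second removes Condition~(T) from Theorem~D of~\cite{NO}, and the third extends that theorem to commutator subgroups.

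For countable graphs, (1) holds if and only if there is a diagonal-preserving isomorphism $C^*(E)\cong C^*(F)$~\cite[Theorem~5.1]{BCW}. For any integral domain $R$, it also holds if and only if there is a diagonal-preserving isomorphism of the Leavitt path algebras $L_R(E)\cong L_R(F)$~\cite[Corollary~4.2]{CR}. So for the countable graphs in Corollary~\ref{cor:graph}, the topological full group is a complete invariant of either algebra together with its diagonal.

\end{document}
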